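\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\nn{\mathbb{N}}
\def\dd{\mathbb{D}}
\def\nbar{\overline{\mathbb{N}}}
\def\kk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\W{\mathcal{W}}
\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{p}}
\def\eps{\varepsilon}
\def\Av{\mathop{\mathrm{Av}}}
\def\bigno{\bigskip\noindent}

\begin{document}

\title{The Koszul homology of invariant subspaces in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X. Fang proved that an invariant subspace $\M$ of the vector valued symmetric Fock space in two variables is Fredholm as soon as $\M/(z_1\M+z_2\M)$ is finite dimensional. We determine, in any number of variables, all sequences that occur as the dimensions of the Koszul homology groups of an invariant subspace, or of a pure $d$-contraction of finite defect rank. This gives the sharp Fredholm criterion for every $d$, and shows that the two variable criterion is false for every $d\ge3$.

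\medskip

On the Hardy spaces of the ball and the polydisc, $d\ge 2$, these dimensions turn out to be arbitrary. In particular the Samuel multiplicity is not additive there, which answers a question of Fang.

\medskip

We also show that Fang's multiplicity $e_p$ exists whenever the $p$th homology group alone is finite dimensional. For a pair, the $p$th Hilbert function is then eventually a polynomial plus a periodic function.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background and motivation}

A commuting tuple $T=(T_1,\dots,T_d)$ is Fredholm when its Betti numbers $b_0,\dots,b_d$, the dimensions of its Koszul homology groups, are finite. Fang \cite{Fang} proved three theorems for $d=2$.

\medskip

(A) If $T$ is Fredholm and $h_p(k)$ is the $p$th Betti number of $(T_1^k,T_2^k)$, then $e_p=\lim h_p(k)/k^2$ exists and is an integer, and the index is $e_2-e_1+e_0$. The function $h_p$ need not be eventually polynomial.

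(B) An invariant subspace of the vector valued symmetric Fock space (the Drury--Arveson space) is Fredholm if and only if $b_0<\infty$. Its index is then $e_0$.

(C) On that space the Samuel multiplicities of an invariant subspace with $b_0<\infty$ and of its quotient add up to the multiplicity of the whole space.

\medskip

Much of this has since been extended to all $d$. Eschmeier proved (A) for Fredholm tuples on Banach spaces \cite{E1}, \cite{E3}. Statement (C) holds for all $d$ by \cite{E2} and \cite{Fang2}. Gleason, Richter and Sundberg \cite{GRS} showed that a Fredholm invariant subspace has index $(-1)^d$ times its fibre dimension, and also that non-Fredholm invariant subspaces of finite fibre dimension exist for $d\ge2$. The recent proofs of the Arveson--Douglas conjecture \cite{BD}, \cite{DFT} give essential normality for homogeneous submodules, but do not concern general invariant subspaces.

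To our knowledge two problems have remained. One is to find what replaces the Fredholm criterion in (B) when $d\ge3$. The other, posed in \cite[Section 3.1]{Fang}, is whether (C) holds on the Hardy space of the ball or the polydisc. We solve both by describing all possible Betti numbers.

Our main result, Theorem \ref{T:main}, says that the Betti numbers of the invariant subspaces of finite fibre dimension $r\ge1$ in the symmetric Fock space are exactly the sequences of the form
\begin{equation}\label{E:morse}
\sum_{p=0}^d b_pt^p=r+(1+t)(a_0+a_1t+\dots+a_{d-2}t^{d-2}),\qquad a_p\in\{0,1,\dots,\infty\}.
\end{equation}
Theorem \ref{T:contr} is the corresponding classification for pure $d$-contractions, with Arveson's curvature in place of $r$. Theorem \ref{T:hardy} shows that on the two Hardy spaces the only restrictions are $b_0\ge1$ and $b_d=0$, and that (C) fails on both. Theorem \ref{T:alg} removes the Fredholm hypothesis from (A), and shows that for a pair $h_p(k)$ can differ from a polynomial only by an eventually periodic term.

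\subsection{Organization}

Section 1 contains the algebraic results and the homology of some weighted shifts. Section 2 treats the symmetric Fock space. It uses an existence theorem for quotient modules, Theorem \ref{T:quot}. Section 3 applies that theorem to Hardy spaces and then proves it, independently of Section 2. Section 4 lists what is left open.

\subsection{The cases of two and three variables}

For $d=2$, formula (\ref{E:morse}) reads $b_0=r+a_0$, $b_1=a_0$. So $b_0$ controls everything, and this is (B). For $d=3$ it reads
\[
b_0=r+a_0,\qquad b_1=a_0+a_1,\qquad b_2=a_1,
\]
and $b_0$ does not see $a_1$. The main work is to show that $a_1$ can be prescribed freely. As in the example of \cite{GRS}, we use the fact that the functions $z_d^kf(z_1,\dots,z_{d-1})$ form a weighted Bergman space. For $d=2$ this is a space on the disc, where invariant subspaces of arbitrary index have been known since \cite{ABFP}. What we need is a several variable version of that result which controls each homology group separately.

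\section{Algebraic theory: Hilbert functions and weighted shifts}

\subsection{Notation}

Put $\nn=\{0,1,\dots\}$ and $\nbar=\nn\cup\{\infty\}$. Dimensions take values in $\nbar$. The standard basis of $\zz^d$ is $\eps_1,\dots,\eps_d$, and $\one=\sum\eps_i$. A vector space $V$ with $d$ commuting linear maps is a module over $\cc[z]=\cc[z_1,\dots,z_d]$. It is a Hilbert module if $V$ is a Hilbert space and the maps are bounded.

The Koszul complex $K(z;V)$ is $V\otimes\Lambda\cc^d$ with boundary $\partial=\sum z_i\otimes\iota_i$, where $\iota_i$ is contraction with the $i$th basis vector. Its homology $H_p(z;V)$ is formed without taking closures. We write
\[
b_p(V)=\dim H_p(z;V),\qquad P_V(t)=\sum_p b_p(V)t^p .
\]
The index of a Fredholm module is $(-1)^dP_V(-1)$. With $z'=(z_1,\dots,z_{d-1})$ and $w=z_d$ there are exact sequences
\begin{equation}\label{E:cone}
0\to \frac{H_p(z';V)}{w^kH_p(z';V)}\to H_p(z',w^k;V)\to\ker\big(w^k|H_{p-1}(z';V)\big)\to0 .
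\end{equation}
We use three more standard facts. If a variable acts invertibly, then $P_V=0$. If $z_i$ acts injectively, then $P_V$ equals the polynomial of $V/z_iV$ in the other variables. Adjoining a variable that acts as zero multiplies $P_V$ by $1+t$.

\subsection{Hilbert functions without Fredholmness}

For a tuple $\kk=(k_1,\dots,k_d)$ of positive integers let
\[
h_p(\kk)=\dim H_p(z_1^{k_1},\dots,z_d^{k_d};V).
\]

\begin{theorem}\label{T:alg}
Let $V$ be any $\cc[z]$-module, and fix $p$ with $b_p(V)<\infty$.
\begin{itemize}
\item[(i)] There are an integer $e_p=e_p(V)\ge0$ and a constant $C$ such that, for all $\kk$,
\[
e_p\le\frac{h_p(\kk)}{k_1\cdots k_d}\le e_p+\frac{C}{\min k_i}.
\]
The number $e_p$ is invariant under linear changes of coordinates. If $V$ is Fredholm, its index is $\sum_j(-1)^{d-j}e_j$.
\item[(ii)] If $d=2$, there is an integer $f_p\ge0$ such that $h_p(k,k)-e_pk^2-f_pk$ is periodic for large $k$.
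\end{itemize}
\end{theorem}

\noindent\textbf{Proof.} As in Eschmeier's work \cite{E1}, we pass to a finitely generated module over a local ring. We use formal power series in place of analytic sheaves, so that nothing has to be assumed in the other degrees.

\bigno\emph{Step 1.} Let $R=\cc[[x_1,\dots,x_d]]$, $R_\kk=R/(x_1^{k_1},\dots,x_d^{k_d})$ and $b=b_p(V)$. We find a finitely generated $R$-module $E$ with
\begin{equation}\label{E:reduce}
h_p(\kk)=\dim(E\otimes_RR_\kk)-b\,k_1\cdots k_d\qquad\mbox{for all }\kk .
\end{equation}

The complex $K(z-x;V[x])$ is a free $\cc[x]$-resolution of $V$. Computing $\mathrm{Tor}^{\cc[x]}(V,R_\kk)$ in the two possible ways, we see that $h_j(\kk)$ is the dimension of the $j$th homology of $K(z;V)\otimes_\cc R_\kk$ with boundary $\partial-\xi$, where $\xi=\sum x_i\iota_i$.

Split $K_j(z;V)=B_j\oplus H_j\oplus C_j$ as a vector space, with $B_j$ the boundaries and $B_j\oplus H_j$ the cycles. Let $\pi$ be the projection onto the $H_j$. Let $\sigma$ be the inverse of $\partial:C_{j+1}\to B_j$, extended by zero. Since the $x_i$ are nilpotent in $R_\kk$, the components $C_{j+1}\otimes R_\kk\to B_j\otimes R_\kk$ of $\partial-\xi$ are invertible. Cancelling them (this is the homological perturbation lemma) leaves a complex $H_\bullet\otimes R_\kk$ with the same homology and with boundary
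\[
\delta=-\sum_{m\ge0}\pi\xi(\sigma\xi)^m .
\]
This is a formal power series in $x$ which does not depend on $\kk$.

Identify $H_p$ with $\cc^b$. Let $E_1$ be the quotient of $R^b$ by the submodule generated by the vectors $\delta v$, $v\in H_{p+1}$. Let $E_2$ be the quotient of $R^b$ by the submodule generated by the rows $\ell\circ\delta$, where $\ell$ is a linear functional on $H_{p-1}$. The boundaries in $R_\kk^b$ have codimension $\dim E_1\otimes R_\kk$. The cycles form the space $\mathrm{Hom}_R(E_2,R_\kk)$. Its dimension is $\dim E_2\otimes R_\kk$, because $R_\kk\cong\mathrm{Hom}_\cc(R_\kk,\cc)$. So (\ref{E:reduce}) holds with $E=E_1\oplus E_2$.

\bigno\emph{Step 2.} The estimate is now of the kind proved by Lech \cite{Lech}; compare \cite[Theorem 8]{Fang}. Let $\rho$ be the rank of $E$. There are maps $R^\rho\to E$ and $E\to R^\rho$ whose two composites are multiplication by some $f\ne0$. Hence, if $E$ has $m$ generators,
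\[
\rho\dim fR_\kk\le\dim E\otimes R_\kk\le\rho\,k_1\cdots k_d+m\dim R_\kk/fR_\kk .
\]
Let $x^\beta$ be the lexicographically least monomial of $f$. The elements $x^\alpha f$ with $\alpha_i<k_i-\beta_i$ for all $i$ are independent in $R_\kk$. Therefore
\begin{equation}\label{E:lech}
\dim fR_\kk\ge k_1\cdots k_d\,(1-|\beta|/\min k_i).
\end{equation}
This gives the upper bound in (i) with $e_p=\rho-b$, and shows that $h_p(\kk)/(k_1\cdots k_d)\to e_p$ as $\min k_i\to\infty$. In particular $e_p\ge0$.

The module $R_{l\kk}$ has a filtration with $l^d$ quotients isomorphic to $R_\kk$. So $\dim E\otimes R_{l\kk}\le l^d\dim E\otimes R_\kk$, and the lower bound follows as $l\to\infty$. A linear change of the $z_i$ only changes the $x_i$ linearly in $\delta$, which does not affect $\rho$. The index formula follows by taking the Euler characteristic of $H_\bullet\otimes R_\kk$.

\bigno\emph{Step 3.} Let $R=\cc[[x,y]]$, with maximal ideal $\mm$. We claim that there is a map with finite dimensional kernel and cokernel
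\[
E\to E'=R^\rho\oplus G_1\oplus G_2,
\]
where $G_1,G_2$ are finitely generated torsion modules with $R$-linear endomorphisms $u,v$ respectively, $x$ is injective on $G_1$ with $y=xu$, and $y$ is injective on $G_2$ with $x=yv$.

Let $G$ be the torsion submodule of $E$, and let $\pp$ run over the finitely many height one primes in its support. If there are none, take $G_1=G_2=0$ below. Otherwise, inverting all elements outside these primes makes $R$ a principal ideal domain, over which torsion splits off. So the natural map $G\to\bigoplus G_\pp$ extends to $E$.

The normalization of $R/\pp$ is a discrete valuation ring. Hence one of $y/x$, $x/y$ lies in $R_\pp$ and is integral over $R$ modulo $\pp R_\pp$. Since $\pp$ acts nilpotently on $G_\pp$, this fraction satisfies a monic equation over $R$ as an operator on $G_\pp$. Thus the image of $E$ in $G_\pp$ lies in a finitely generated $R$-submodule stable under the fraction. Group these submodules into $G_1$ and $G_2$ according to the fraction used. Finally, the double dual of $E/G$ is free, since $R$ is regular local of dimension two, and this gives $E\to R^\rho$. The resulting map $E\to E'$ is an isomorphism at every prime other than $\mm$, which proves the claim.

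\bigno\emph{Step 4.} Put $J_k=(x^k,y^k)$. By the Artin--Rees lemma the kernel of $E\to E'$ meets $J_kE$ trivially for large $k$, so it contributes a constant to $\dim E/J_kE$. We may therefore assume $E\subset E'$. Let $D=E'/E$, with $\mm^ND=0$. We have
\[
\dim E'/J_kE'=\rho k^2+f_pk,\qquad f_p=\dim G_1/xG_1+\dim G_2/yG_2 .
\]
For $k\ge N$ the sequence
\[
H_1(x^k,y^k;E')\to D^2\to E/J_kE\to E'/J_kE'\to D\to0
\]
is exact. It remains to show that the rank of its first arrow is eventually periodic.

The free summand has no $H_1$. The cycles in $G_1^2$ are the pairs $(-u^kg_1,g_1)$, and those in $G_2^2$ are the pairs $(g_2,-v^kg_2)$. So the rank in question is that of
\[
G_1/\mm^NG_1\oplus G_2/\mm^NG_2\to D^2,\qquad(g_1,g_2)\mapsto(g_2-u^kg_1,\ g_1-v^kg_2).
\]
This is a matrix of fixed finite size whose entries, and hence whose minors, are linear recurrence sequences in $k$. By the Skolem--Mahler--Lech theorem \cite{SML}, the zero set of such a sequence is eventually periodic. Hence so is the rank. $\quad\square$

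\bigno\textbf{Remark} The periodic term cannot be omitted. In the first example of \cite[Section 1.1]{Fang}, $h_0(k,k)-2k$ alternates between $0$ and $-1$.

\subsection{Weighted shifts}

For $s\ge1$ let $\HH_s(B_n)$ be the space on the unit ball of $\cc^n$ with kernel $(1-\langle z,\zeta\rangle)^{-s}$. Its monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!\,\Gamma(s)/\Gamma(s+|\alpha|)$. The symmetric Fock space is $H^2_n=\HH_1(B_n)$, and the Hardy space of the ball is $\HH_n(B_n)$.

If a Hilbert module has an orthogonal basis of monomials, its Koszul complex is the orthogonal sum of finite dimensional complexes $K^\gamma$, $\gamma\in\zz^n$. Here $K^\gamma$ is spanned by the vectors $z^{\gamma-\eps_{i_1}-\dots-\eps_{i_p}}\otimes(\eps_{i_1}\wedge\dots\wedge\eps_{i_p})$.

\begin{lemma}\label{L:free}
Let $H$ be $\HH_s(B_n)$, or $H^2(\dd^n)$, or the closure of $z_n^kH^2_n$ in $H^2_n$. Then $P_H=1$. For any Hilbert space $L$, the module $H\otimes L$ has no homology in positive degrees.
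\end{lemma}
\textbf{Proof.} Each $H$ is a completion of $\cc[z]$ with orthogonal monomials, if in the last case we identify $z^\beta z_n^k$ with $z^\beta$. The formulas for the norms give $\|z^{\beta-\eps_i}\|\le C\|z^\beta\|$ whenever $\beta_i=\max_j\beta_j\ge1$. For $0\ne\gamma\in\nn^n$ choose $i$ with $\gamma_i$ maximal. Then $f\otimes\omega\mapsto z_i^{-1}f\otimes(\eps_i\wedge\omega)$ is a contracting homotopy of $K^\gamma$, with norm bounded independently of $\gamma$. Only $K^0=\cc$ survives. The homotopy can be tensored with $L$. $\quad\square$

\bigskip

For $1\le q\le n$ put
\[
S_q=\{\gamma\in\zz^n:\ \gamma_1,\dots,\gamma_{q-1}<0,\ \min(\gamma_q,\dots,\gamma_n)<0\},
\]
and put $S_0=\nn^n$. Let $\cc[S_q]$ be the span of the monomials $u^\gamma$, $\gamma\in S_q$. It is a $\cc[u_1,\dots,u_n]$-module, with the convention that a product is zero if its exponent leaves $S_q$. These modules are variants of Curto's example in \cite[Section 1.1]{Fang}.

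\begin{lemma}\label{L:shift}
For $\nu$ in a countable set, let $X_\nu$ be a Hilbert space completion of $\cc[S_{q(\nu)}]$ with orthogonal monomials. Suppose that
\[
C^{-1}\le\|u^{\gamma+\eps_i}\|/\|u^\gamma\|\le C
\]
whenever both exponents lie in $S_{q(\nu)}$, with $C$ independent of $\nu$. Then the Koszul boundary of $X=\bigoplus X_\nu$ has closed range, and $P_X=\sum_\nu t^{q(\nu)}$.
\end{lemma}
\textbf{Proof.} A polynomial ring has $P=1$ and a Laurent polynomial ring has $P=0$, so their quotient has $P=t$. For $q\ge1$, $\cc[S_q]$ is a tensor product of $q$ such quotients in disjoint sets of variables. By the K\"unneth formula $P_{\cc[S_q]}=t^q$, and this also holds for $q=0$.

In each $K^\gamma(X_\nu)$ the norms of the basis vectors are comparable, uniformly in $\gamma$ and $\nu$. After rescaling, these complexes are therefore uniformly isomorphic to members of a finite list of finite dimensional complexes. It follows that the boundary of their orthogonal sum has closed range, and that its homology is the orthogonal sum of their homologies. $\quad\square$

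\section{Fredholm theory on the symmetric Fock space in $d$ variables}

\subsection{Invariant subspaces}

Let $L$ be a separable Hilbert space, and $\M\subset H^2_d\otimes L$ a closed subspace invariant under the $z_i$. Put $\M(\lambda)=\{f(\lambda):f\in\M\}$. The fibre dimension of $\M$ is $\sup_{\lambda\in B_d}\dim\M(\lambda)$.

\begin{theorem}\label{T:main}
Let $d\ge2$.
\begin{itemize}
\item[(1)] If $\M$ has fibre dimension $r<\infty$, then there are $a_0,\dots,a_{d-2}\in\nbar$ such that
\[
P_\M(t)=r+(1+t)(a_0+a_1t+\dots+a_{d-2}t^{d-2}).
\]
Moreover $e_0(\M)=r$ if $b_0(\M)<\infty$, and $e_p(\M)=0$ if $p\ge1$ and $b_p(\M)<\infty$.
\item[(2)] Conversely, for $1\le r<\infty$ every such polynomial is $P_\M$ for some $\M\subset H^2_d\otimes\cc^r$ of fibre dimension $r$.
\item[(3)] If the fibre dimension is infinite, then $b_0=\infty$ and $b_d=0$. All values of $b_1,\dots,b_{d-1}$ in $\nbar$ occur in this case.
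\end{itemize}
\end{theorem}

\begin{corollary}\label{C:fred}
Let $d\ge2$ and $J\subset\{0,\dots,d\}$. The implication
\[
b_p(\M)<\infty\mbox{ for all }p\in J\quad\Longrightarrow\quad\M\mbox{ is Fredholm}
\]
holds for all $L$ and $\M$ if and only if $0\in J$ and $J$ meets $\{p,p+1\}$ for every $0\le p\le d-2$. In particular:
\begin{itemize}
\item[(a)] $\M$ is Fredholm if and only if its homology groups of even degree are finite dimensional. Its index is then $(-1)^de_0(\M)$.
\item[(b)] For every $d\ge3$ there is a non-Fredholm $\M\subset H^2_d$ with
\[
\dim\M/(z_1\M+\dots+z_d\M)=1 .
\]
\end{itemize}
\end{corollary}
\textbf{Proof.} If $J$ is as stated, then $r<\infty$ by (3), and every $a_p$ is finite by (1). If $0\notin J$, take $\M=H^2_d\otimes\ell^2$. If $J$ misses $\{p,p+1\}$, take $r=1$, $a_p=\infty$ and the other $a_j$ zero in (2). The case $p=1$ gives (b). The index is obtained by setting $t=-1$. $\quad\square$

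\bigskip

The value of the index in (a) is the one found in \cite{GRS}; it is the criterion that is new. The existence statements rest on the next theorem, which is proved in Subsections \ref{S:ball} and \ref{S:poly}.

\begin{theorem}\label{T:quot}
Let $H=\HH_s(B_n)$ with $n\ge1$ and $s>(n+1)/2$, or let $H=H^2(\dd^n)$ with $n\ge2$. For any $a_0,\dots,a_{n-1}\in\nbar$ there is a bounded module map from $H$ onto a Hilbert module $X$ with
\[
P_X(t)=a_0t+a_1t^2+\dots+a_{n-1}t^n .
\]
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{T:main}.} Let $\A$ be the multiplier algebra of $H^2_d$. We use two known results.
\begin{itemize}
\item Every $\M$ is the range of a multiplier $\Phi:H^2_d\otimes L'\to H^2_d\otimes L$, for some Hilbert space $L'$ \cite{MT}. In particular $\M$ is an $\A$-module.
\item Gleason's problem is solvable in $\A$: each $\psi\in\A$ can be written as $\psi(0)+\sum z_i\psi_i$ with $\psi_i\in\A$ \cite{GRS}.
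\end{itemize}

\noindent\emph{Step 1.} Say that an $\A$-module $V$ is \emph{free of rank $r$ up to $\varphi$}, where $r<\infty$ and $0\ne\varphi\in\A$, if there are $\A$-linear maps $F:H^2_d\otimes\cc^r\to V$ and $G:V\to H^2_d\otimes\cc^r$ with $FG=\varphi$ and $GF=\varphi$. We check that $\M$ has this property if its fibre dimension $r$ is finite. Cramer's rule is used in a similar way in \cite{GRS} and \cite[Section 3.3]{Fang}.

For $r=0$ take $\varphi=1$. Otherwise choose $\lambda$ with $\dim\M(\lambda)=r$. Restrict $\Phi$ to a suitable $r$-dimensional subspace of $L'$. This gives a multiplier $F:H^2_d\otimes\cc^r\to\M$ with $F(\lambda)\cc^r=\M(\lambda)$. Choose a bounded $\Pi:L\to\cc^r$ with $\Pi F(\lambda)=I$, and put
\[
\varphi=\det(\Pi F),\qquad G=\mathrm{adj}(\Pi F)\,\Pi .
\]
Then $\varphi(\lambda)=1$ and $GF=\varphi$. Where $\varphi(z)\ne0$ we have $F(z)\cc^r=\M(z)$, by the maximality of $r$. So for $f\in\M$ the identity $FGf=\varphi f$ holds at these points, and hence everywhere.

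\bigno\emph{Step 2.}
\begin{lemma}\label{L:morse}
If $V$ is free of rank $r$ up to $\varphi$, then $P_V=r+(1+t)\sum_{p=0}^{d-1}a_pt^p$ with $a_p\in\nbar$. If $\varphi(0)\ne0$, all $a_p$ vanish. If $b_p(V)<\infty$, then $e_p(V)=r\delta_{p0}$.
\end{lemma}
\textbf{Proof.} After a unitary change of coordinates, $\varphi(0,\dots,0,w)$ is not identically zero. Let $m$ be its order at $0$. Solving Gleason's problem $m$ times gives
\[
\varphi\in w^m\psi+z_1\A+\dots+z_{d-1}\A,\qquad\psi\in\A,\quad\psi(0)\ne0 .
\]
Gleason's problem also shows that a multiplier which does not vanish at $0$ is invertible modulo $(z',w^k)\A$, so it acts invertibly on $H_p(z',w^k;V)$. Let $V_p$ be the localization of $H_p(z';V)$ at the set of these multipliers. Since localization is exact, (\ref{E:cone}) gives
\begin{equation}\label{E:count}
h_p(1,\dots,1,k)=\dim V_p/w^kV_p+\dim\ker(w^k|V_{p-1}).
\end{equation}
Note that $V_p=0$ unless $0\le p\le d-1$.

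Define $U_p$ in the same way from $H^2_d\otimes\cc^r$. By Lemma \ref{L:free} and (\ref{E:count}), $w$ is injective on $U_p$, with cokernel of dimension $r\delta_{p0}$. On $U_p$ and $V_p$ the multiplier $\varphi$ acts as $w^m$ times an automorphism. Hence $F:U_p\to V_p$ is injective, and its cokernel $C_p$ is killed by $w^m$. The snake lemma yields the exact sequence
\begin{equation}\label{E:snake}
0\to\ker(w^k|V_p)\to\ker(w^k|C_p)\to\frac{U_p}{w^kU_p}\to\frac{V_p}{w^kV_p}\to\frac{C_p}{w^kC_p}\to0 .
\end{equation}

The kernel and the cokernel of a nilpotent linear map have the same dimension in $\nbar$, because if either is finite dimensional then so is the whole space. Put $a_p=\dim\ker(w|V_p)$. Then (\ref{E:snake}) with $k=1$ gives $\dim V_p/wV_p=a_p+r\delta_{p0}$, and shows that $a_p<\infty$ if and only if $\dim C_p<\infty$. By (\ref{E:count}),
\[
b_p(V)=r\delta_{p0}+a_p+a_{p-1}.
\]
If $\varphi(0)\ne0$, then $m=0$, so $C_p=0$ and $a_p=0$.

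Suppose $b_p(V)<\infty$. Then $C_p$ and $C_{p-1}$ are finite dimensional. Theorem \ref{T:alg}, (\ref{E:count}) and (\ref{E:snake}) give
\[
ke_p\le h_p(1,\dots,1,k)\le kr\delta_{p0}+\dim C_p+\dim C_{p-1},
\]
so $e_p\le r\delta_{p0}$. Finally, $G$ followed by Taylor expansion maps $V/\sum z_i^{k_i}V$ onto a subspace of $R_\kk^r$ containing $\varphi R_\kk^r$. By (\ref{E:lech}), $e_0\ge r$ when $b_0(V)<\infty$. $\quad\square$

\bigskip

For $V=\M$ we have $a_{d-1}=b_d=0$, because the $z_i$ are injective. This proves (1).

\bigno\emph{Step 3.} For (2) it suffices to treat $r=1$, since we can then add $r-1$ copies of $H^2_d$. Let $a(t)=\sum_{p\le d-2}a_pt^p$, and let $\M_k$ be the closure of $w^kH^2_d$. For $\alpha\in\nn^{d-1}$,
\[
\|z'^\alpha w^k\|^2=\frac{\alpha!\,k!}{(|\alpha|+k)!}.
\]
So $\M_k/\M_{k+1}$ is $\HH_{k+1}(B_{d-1})$, with $w$ acting as zero. Take $k=d$. By Theorem \ref{T:quot} this space maps onto a module $X$ with $P_X=t\,a(t)$ in the variables $z'$. With $w$ acting as zero, $X$ has the polynomial $(1+t)\,t\,a(t)$ in $d$ variables.

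Let $\M$ be the kernel of $\M_k\to X$. It contains $\M_{k+1}$, so its fibre dimension is one. We have $P_{\M_k}=1$ and $H_0(z;X)=0$. The long exact sequence therefore gives $b_0(\M)=1+b_1(X)$, and $b_p(\M)=b_{p+1}(X)$ for $p\ge1$. That is, $P_\M=1+(1+t)a(t)$.

\bigno\emph{Step 4.} Suppose $b_0(\M)<\infty$. The codimension of the range of a semi-Fredholm operator is upper semicontinuous. So for small $\lambda$,
\[
\dim\M(\lambda)\le\dim\M\Big/\sum(z_i-\lambda_i)\M\le b_0(\M).
\]
A holomorphic minor that vanishes near $0$ vanishes identically, so the fibre dimension is at most $b_0(\M)$. This gives the first assertion of (3).

For the second, take $X$ from Theorem \ref{T:quot} with $n=d$ and $P_X=\sum_{p=1}^{d-1}b_pt^{p+1}$. Multiplying its operators by a small positive constant leaves $P_X$ unchanged and makes them a pure $d$-contraction. By the dilation theorem \cite{Arv}, $X$ is then a quotient $(H^2_d\otimes L)/\M$. Lemma \ref{L:free} gives $b_p(\M)=b_p$ for $1\le p\le d-1$. Now add $H^2_d\otimes\ell^2$ to $\M$. $\quad\square$

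\subsection{Pure $d$-contractions}

The pure $d$-contractions of finite defect rank are, up to unitary equivalence, the quotients $Q=(H^2_d\otimes\cc^N)/\M$ with $N<\infty$ \cite{Arv}. The curvature invariant of $Q$ is $K(Q)=N-r$, where $r$ is the fibre dimension of $\M$ \cite{Greene}. For Fredholm $Q$, setting $t=-1$ below recovers the index theorem of \cite{GRS}.

\begin{theorem}\label{T:contr}
Let $d\ge2$ and $K\in\nn$. The polynomials $P_Q$ of the pure $d$-contractions of finite defect rank and curvature $K$ are exactly
\[
K+(1+t)(c_0+c_1t+\dots+c_{d-1}t^{d-1}),
\]
where either all $c_p$ are zero, or $1\le c_0<\infty$ and $c_1,\dots,c_{d-1}\in\nbar$ are arbitrary. In particular, $Q$ is Fredholm as soon as its even homology, or its odd homology, is finite dimensional.
\end{theorem}
\textbf{Proof.} Take $F,G,\Pi,\varphi$ from Step 1, so that $\dim\ker\Pi=K$. The multiplier $\varphi-FG$ of $H^2_d\otimes\cc^N$ kills $\M$. It takes values in $H^2_d\otimes\ker\Pi$, because $\Pi FG=\varphi\Pi$. So it induces a map $Q\to H^2_d\otimes\ker\Pi$. Both composites of this map with the quotient map $H^2_d\otimes\ker\Pi\to Q$ equal $\varphi$. Lemma \ref{L:morse} now gives the stated form of $P_Q$.

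We have $K+c_0=b_0(Q)=N-\dim\M(0)$, so $c_0$ is finite. If $c_0=0$, we may take $\lambda=0$ in Step 1. Then $\varphi(0)\ne0$, and all $c_p$ vanish.

Conversely, the subspace $\M$ of Step 3 vanishes at the origin. So the map $H_0(z;\M)\to H_0(z;H^2_d)$ is zero, and
\[
P_{H^2_d/\M}=1+tP_\M=(1+t)(1+t\,a(t)).
\]
This quotient has curvature zero. Take the direct sum of one such quotient with $a_p=c_{p+1}$, of $c_0-1$ such quotients with $a=0$, and of $K$ copies of $H^2_d$. If all $c_p$ are zero, take only the last summand. $\quad\square$

\section{Additivity of Hilbert polynomials on Hardy spaces}

\subsection{The failure of additivity}

Let $I=(z_1,\dots,z_d)$. For a Hilbert module $V$ with $b_0(V)<\infty$, the Samuel multiplicity is $e(I,V)=d!\lim_k k^{-d}\dim V/I^kV$. It equals $e_0(V)$ by Lech's formula \cite[Theorem 4]{Fang}. Additivity on a scalar Hardy space $H$ would mean that $e(I,\M)+e(I,H/\M)=1$ whenever $b_0(\M)<\infty$.

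\begin{theorem}\label{T:hardy}
Let $d\ge2$. Let $H$ be the Hardy space of the ball or of the polydisc in $\cc^d$, or any $\HH_s(B_d)$ with $s>(d+1)/2$. A sequence $b_0,\dots,b_d\in\nbar$ is the sequence of Betti numbers of a nonzero invariant subspace of $H$ if and only if $b_0\ge1$ and $b_d=0$.

For every integer $m\ge1$ there is a Fredholm invariant subspace $\M\subset H$ with
\[
e(I,\M)=m,\qquad e(I,H/\M)=0 .
\]
\end{theorem}
\textbf{Proof.} The $z_i$ are injective, so $b_d=0$. A nonzero element of $\M$ of least order at the origin is not in $I\M$, so $b_0\ge1$.

For the converse, note that $d>(d+1)/2$, so Theorem \ref{T:quot} applies to the Hardy space of the ball too. Use it with $1+a_0=b_0$ and $a_p=b_p$ for $p\ge1$, and let $\M$ be the kernel. By Lemma \ref{L:free} and the long exact sequence, $\M$ has the required Betti numbers. Also $b_0(H/\M)=0$, so $e(I,H/\M)=0$. If we choose $P_\M=m$, then $e_p\le b_p=0$ for $p\ge1$, and the index formula of Theorem \ref{T:alg} gives $e_0(\M)=m$. $\quad\square$

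\bigno\textbf{Remark} Already on $H^2(\dd^2)$, then, every integer is the index of a Fredholm invariant subspace, and $\dim\M/I\M=1$ does not imply Fredholmness.

\subsection{Proof of Theorem \ref{T:quot} for the ball}\label{S:ball}

We map $H$ onto a sum of the shifts in Lemma \ref{L:shift}, by multiplying with a lacunary Laurent series. In one variable, lacunary series were used to produce invariant subspaces of large index by Borichev \cite{Bor}. Here we fit the weights of the target to the series, so that surjectivity follows from an orthogonality estimate.

We may assume that some $a_p$ is nonzero. Write $\sum a_pt^{p+1}=\sum_\nu t^{q(\nu)}$, where $\nu$ runs over a countable set and $1\le q(\nu)\le n$. Partition the positive integers into infinite sets $J_\nu$.

\bigno\emph{Step 1.} Use the variables $u_i=\sqrt n\,z_i$, which does not change Koszul homology. Then $\|u^\alpha\|^2=1/\kappa(\alpha)$ in $H$, where
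\[
\kappa(\alpha)=\frac{\Gamma(s+|\alpha|)}{\Gamma(s)\,|\alpha|!}\cdot\frac{|\alpha|!}{\alpha!}\,n^{-|\alpha|},\qquad\alpha\in\nn^n .
\]
Put $\kappa=0$ on $S=\zz^n\setminus\nn^n$. The first factor grows like $|\alpha|^{s-1}$, and the second is a multinomial probability. We need three properties.
\begin{itemize}
\item[(a)] $\kappa(\alpha)=\dfrac{s+|\alpha|-1}{n\alpha_i}\,\kappa(\alpha-\eps_i)$ if $\alpha\in\nn^n$ and $\alpha_i\ge1$.
\item[(b)] $\kappa$ tends to zero at infinity on $\{\alpha\in\nn^n:\min\alpha_i\le(s+|\alpha|)/(2n)\}$. Indeed, by Chernoff's bound the second factor is exponentially small in $|\alpha|$ there.
\item[(c)] $\kappa(m\one)\to\infty$ as $m\to\infty$. Indeed, by Stirling's formula it is asymptotic to a positive multiple of $m^{s-(n+1)/2}$.
\end{itemize}
By (a) and (b) there is a constant $C_0$ with
\begin{equation}\label{E:kappa}
n^{-1}\kappa(\alpha-\eps_i)\le\kappa(\alpha)\le2\kappa(\alpha-\eps_i)+C_0,\qquad\alpha\in\zz^n .
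\end{equation}

\bigno\emph{Step 2.} Let $\eta_k=2^{-k-3}16^{-k}$. We choose integers $0=m_0<m_1<\cdots$ and finite sets $\emptyset=F_0\subset F_1\subset\cdots$ with union $S$. Writing
\[
g_k(\gamma)=\frac{\kappa(\gamma+m_k\one)}{\kappa(m_k\one)},\qquad A_k=\{\alpha\in\nn^n:\min\alpha_i<m_k\},
\]
we require for $k\ge1$:
\begin{itemize}
\item[(i)] $\frac12\le g_k\le2$ on $F_{k-1}$;
\item[(ii)] $C_0\le\eta_k\kappa(m_k\one)$, and $\kappa\le\eta_k\kappa(m_k\one)$ on $A_{k-1}$;
\item[(iii)] $g_1,\dots,g_k\le\eta_k$ on $S\setminus F_k$.
\end{itemize}
By (a), $g_k\to1$ pointwise as $m_k\to\infty$. By (b), $\kappa$ is bounded on $A_{k-1}$. Together with (c), this shows that (i) and (ii) hold for large $m_k$. Once $m_k$ is fixed, (b) shows that $g_1,\dots,g_k$ tend to zero at infinity on $S$. So (iii) holds for all sufficiently large finite sets $F_k$.

\bigno\emph{Step 3.} Put $\theta_k=2^{-j}$ if $k$ is the $j$th element of the set $J_\nu$ containing it, and define
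\[
W_\nu(\gamma)=\sum_{k\in J_\nu}\theta_kg_k(\gamma),\qquad\gamma\in S .
\]
The sum converges by (i). Let $\gamma\in F_l\setminus F_{l-1}$. The first $k\in J_\nu$ with $k>l$ has $\theta_k\ge2^{-l-1}$, so $W_\nu(\gamma)\ge2^{-l-2}$ by (i). If $k\ge l$, then $\eta_k\le16^{-k}2^{-l-2}$. If $k<l$, then $g_k(\gamma)\le\eta_{l-1}\le16^{-k}2^{-l-2}$ by (iii). Hence
\begin{equation}\label{E:key}
\min(g_k(\gamma),\eta_k)\le16^{-k}W_\nu(\gamma)\qquad\mbox{for all }k,\ \nu,\ \gamma\in S .
\end{equation}

From (\ref{E:kappa}) and (ii) we get, for $\gamma\in S$,
\[
n^{-1}g_k(\gamma-\eps_i)\le g_k(\gamma)\le2g_k(\gamma-\eps_i)+\min(g_k(\gamma),\eta_k).
\]
Multiply by $\theta_k$, sum over $J_\nu$, and use (\ref{E:key}). This gives
\[
n^{-1}W_\nu(\gamma-\eps_i)\le W_\nu(\gamma)\le3W_\nu(\gamma-\eps_i).
\]
Note that $S_{q(\nu)}\subset S$. Let $X_\nu$ be the completion of $\cc[S_{q(\nu)}]$ with orthogonal monomials and $\|u^\gamma\|^2=1/W_\nu(\gamma)$. By Lemma \ref{L:shift}, $X=\bigoplus X_\nu$ has the required Betti numbers.

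\bigno\emph{Step 4.} For $k\in J_\nu$ define $V_k:H\to X_\nu\subset X$ by
\[
V_ku^\alpha=\Big(\frac{\theta_k}{\kappa(m_k\one)}\Big)^{1/2}u^{\alpha-m_k\one},
\]
where the right side is zero unless $\gamma=\alpha-m_k\one$ lies in $S_{q(\nu)}$. In the orthonormal bases of normalized monomials, $V_k$ sends the vector with index $\alpha$ to $(\theta_kg_k(\gamma)/W_\nu(\gamma))^{1/2}$ times the vector with index $\gamma$. So $V_k$ is a contractive module map, and the definition of $W_\nu$ says that
\[
\sum_kV_kV_k^*=I_X\qquad\mbox{strongly}.
\]

Let $Q_k$ be the projection of $H$ onto the closed span of the $u^\alpha$ with $\alpha\in A_k\setminus A_{k-1}$. These projections are mutually orthogonal. If $\alpha\notin A_k$, then $V_ku^\alpha=0$. If $\alpha\in A_{k-1}$, then $g_k(\alpha-m_k\one)\le\eta_k$ by (ii). So (\ref{E:key}) gives
\[
\|V_k(I-Q_k)\|\le4^{-k}.
\]
The series $U=\sum V_kQ_k$ converges strongly to a contraction, and
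\[
UU^*=\sum_kV_kQ_kV_k^*\ge\Big(1-\sum_k16^{-k}\Big)I_X=\frac{14}{15}I_X .
\]
Therefore $V=\sum V_k$ converges strongly, and $\|V-U\|\le\frac13$. It is a module map, and $V^*$ is bounded below by $\sqrt{14/15}-\frac13>0$. So $V$ maps $H$ onto $X$. $\quad\square$

\subsection{Proof of Theorem \ref{T:quot} for the polydisc}\label{S:poly}

On the polydisc all monomials have norm one, so property (c) is not available. We use a sequence of points that is interpolating for $H$ and sampling for another space. Interpolation and sampling were combined to obtain large index in the Bergman space of the disc in \cite{Hed}, \cite{HRS}. Below, $\rho=1/32$, and the positive constants $c,C$ depend only on $n$.

\bigno\emph{Step 1.} For integers $2\le q\le n$, $N\ge1$ and $\ell\ge5nN$ let
\[
\Gamma=\{\rho^{1/\ell}\omega\,(1,\tau_2,\dots,\tau_q):\ \omega^\ell=1,\ \tau_i^N=1\}\subset\dd^q ,
\]
with normalized counting measure. Let
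\[
E:H^2(\dd^n)\to L^2(\Gamma)\otimes H^2(\dd^{n-q})
\]
be $(N/\ell)^{(q-1)/2}$ times restriction in the first $q$ variables. It is a module map. The characters $\omega^k\tau^\beta$, with $0\le k<\ell$ and $\beta\in(\zz/N)^{q-1}$, form an orthonormal basis of $L^2(\Gamma)$, and every monomial restricts to a multiple of one of them. So $EE^*$ is diagonal, with entries
\[
\Big(\frac N\ell\Big)^{q-1}\sum_{i\ge0}\rho^{2(k+i\ell)/\ell}\ \#\{\alpha\in\nn^{q-1}:|\alpha|\le k+i\ell,\ \alpha\equiv\beta\bmod N\}.
\]
The cardinality is at most $((i+1)\ell/N+1)^{q-1}$. For $i=1$ it is at least $\lfloor\ell/(qN)\rfloor^{q-1}$. Hence $cI\le EE^*\le CI$.

Let $Q_A$ be the projection onto the functions of degree less than $A$ in $z_1$. Since $|z_1|=\rho^{1/\ell}$ on $\Gamma$, we have $\|E(I-Q_A)\|\le C\rho^{A/\ell}$. At most $A(m+1)^{q-2}$ monomials of degree $m$ in $q$ variables have degree less than $A$ in $z_1$. So the same diagonal computation gives $\|EQ_A\|^2\le CAN^{q-1}/\ell$. If $E'$ is a fixed map of this kind, then
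\[
\|EE'^*\|\le C\|EQ_A\|+C\|E'(I-Q_A)\|\qquad\mbox{for every }A .
\]
It follows that $\|EE'^*\|\to0$ as $\ell\to\infty$, with $q$ and $N$ fixed.

Given any sequence $q_j\in\{2,\dots,n\}$, we can therefore choose $N_j,\ell_j$ inductively so that
\begin{equation}\label{E:growth}
N_j\mid N_{j+1},\qquad\ell_j\ge5nN_j,\qquad N_{j+1}\ge2\ell_j,
\end{equation}
and so that the corresponding maps satisfy $\sum_{j\ne k}\|E_jE_k^*\|\le c/2$. The operator matrix $(E_jE_k^*)$ is then bounded, and bounded below. Thus
\begin{equation}\label{E:onto}
(E_j)_j:\ H^2(\dd^n)\to\bigoplus_jL^2(\Gamma_j)\otimes H^2(\dd^{n-q_j})
\end{equation}
is a bounded surjective module map.

\bigno\emph{Step 2.} Fix a sequence satisfying (\ref{E:growth}). For a polynomial $g=\sum g_k\lambda^k$ in one variable, let $[g]_j$ be its quadratic mean over the roots of $\lambda^{\ell_j}=\rho$. We claim that, for every $i$,
\begin{equation}\label{E:sample}
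\frac19\,4^{-i}\sum_{k<N_i}|g_k|^2\le\sum_{j\ge i}4^{-j}[g]_j^2\le6\cdot4^{-i}\sum_k|g_k|^2 .
\end{equation}
The Cauchy--Schwarz inequality in each residue class modulo $\ell_j$ gives $[g]_j\le2\|g\|_{H^2}$. This proves the upper bound.

For the lower bound put $s_j^2=\sum_{k<N_j}|g_k|^2$. Split $g=g^{(0)}+g^{(1)}+\cdots$ according to the ranges of degrees
\[
[0,\ell_j),\quad[\ell_j,N_{j+1}),\quad[N_{j+1},N_{j+2}),\quad\dots
\]
Then $[g^{(0)}]_j\ge\rho^{N_j/\ell_j}s_j\ge s_j/2$. For $m\ge1$, the part $g^{(m)}$ is divisible by $\lambda^{m\ell_j}$ and has $H^2$ norm at most $s_{j+m}$, so $[g^{(m)}]_j\le2\rho^ms_{j+m}$. Thus
\[
s_j\le2[g]_j+4\sum_{m\ge1}\rho^ms_{j+m}.
\]
Multiply by $2^{-j}$ and take $\ell^2$ norms over $j\ge i$. These are finite because $g$ is a polynomial. Since $4\sum_{m\ge1}(2\rho)^m=4/15$, we obtain
\[
\|(2^{-j}s_j)_{j\ge i}\|\le3\,\|(2^{-j}[g]_j)_{j\ge i}\|,
\]
and (\ref{E:sample}) follows.

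\bigno\emph{Step 3.} Suppose in this step that all $q_j$ equal $q$, and put $Y=\bigoplus_jL^2(\Gamma_j)$. Let $G_i$ be the group of $(q-1)$-tuples of $N_i$th roots of unity. For a polynomial $f$ in $q$ variables put $f_\tau(\lambda)=f(\lambda,\lambda\tau)$ and
\[
\|f\|_*^2=\sum_i\sum_{j\ge i}4^{-j}\Av_{\tau\in G_i}[f_\tau]_j^2 ,
\]
where $\Av$ is the average. As $G_i\subset G_j$ for $i\le j$, this is the $L^2$ norm for a finite atomic measure whose atoms are exactly the points of $\bigcup\Gamma_j$. Rescaling the atoms identifies that $L^2$ space with $Y$ as a module. So the completion $Z$ of the polynomials in $\|\cdot\|_*$ is a closed submodule of $Y$.

Write $f=\sum f_\alpha z^\alpha$, and let $f^{[k]}$ be its homogeneous part of degree $k$. Averaging (\ref{E:sample}) over $G_i$ and summing over $i$ gives
\begin{equation}\label{E:star}
\frac19\sum_i4^{-i}\sum_{|\alpha|<N_i}|f_\alpha|^2\le\|f\|_*^2\le6\sum_i4^{-i}\sum_k\Av_{\tau\in G_i}|f^{[k]}(1,\tau)|^2 .
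\end{equation}

We now identify $Z/z_1Z$. Let $y=(z_2,\dots,z_q)$, and let $j(k)$ be the least $j\ge1$ with $k<qN_j$. Let $\W$ be the completion of $\cc[y]$ with orthogonal monomials and $\|y^\beta\|^2=4^{-j(|\beta|)}$. Since $k<N_{j(k)+1}$, the left half of (\ref{E:star}) shows that $\pi f=f(0,y)$ extends to a module map $\pi:Z\to\W$ of norm at most $6$.

Define a linear right inverse $\Psi$ on monomials. Let $j=j(|\beta|)$. If $j=1$, put $\Psi y^\beta=y^\beta$. If $j\ge2$, then $|\beta|\ge qN_{j-1}$, so we can choose $a\in\{2,\dots,q\}$ such that $z_a^{N_{j-1}}$ divides $y^\beta$. Put
\[
\Psi y^\beta=y^\beta\big(1-(z_1/z_a)^{N_{j-1}}\big).
\]
Let $h=\sum h_\beta y^\beta$ be homogeneous of degree $k$. Then $\Psi h$ is homogeneous of degree $k$, and it vanishes at $(1,\tau)$ for $\tau\in G_i$, $i<j(k)$. Each coefficient of $\Psi h$ is a signed sum of at most $q$ of the $h_\beta$, and each $h_\beta$ is used at most twice. For $i\ge j(k)$ all exponents are less than $qN_i$, so at most $q^{q-1}$ monomials of $\Psi h$ give the same character of $G_i$. Hence
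\[
\Av_{\tau\in G_i}|\Psi h(1,\tau)|^2\le C\sum|h_\beta|^2,\qquad i\ge j(k).
\]
By the right half of (\ref{E:star}), $\Psi:\W\to Z$ has norm at most $C$. Clearly $\pi\Psi=I$.

The projection $I-\Psi\pi$ onto $\ker\pi$ maps polynomials to polynomials divisible by $z_1$. Also $z_1Z$ is closed, since $|z_1|\ge\rho$ on every $\Gamma_j$. So $\ker\pi=z_1Z$, and $Z/z_1Z\cong\W$, with all bounds depending only on $n$.

\bigno\emph{Step 4.} Let $\mathbf Z\subset\mathbf Y$ be the orthogonal sum of $m\in\nbar$ pairs $Z\subset Y$ as in Step 3, with the same $q$. Since the bounds are uniform, $\mathbf Z/z_1\mathbf Z$ is isomorphic to the orthogonal sum of the spaces $\W$. Lemma \ref{L:shift} applies to this sum, with the set $S_0$. As $z_1$ is injective, $P_{\mathbf Z}=m$, and the Koszul boundary of $\mathbf Z$ has closed range. As $z_1$ is invertible on $\mathbf Y$,
\[
P_{\mathbf Y/\mathbf Z}=mt .
\]

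Let $\mathbf Z^\dagger$ be the space $\mathbf Z$ with the adjoint operators. Its Koszul complex is isomorphic to the adjoint of that of $\mathbf Z$, with the degrees reversed. Since the ranges are closed,
\[
P_{\mathbf Z^\dagger}=mt^q .
\]
Orthogonal projection is a module map from $\mathbf Y^\dagger$ onto $\mathbf Z^\dagger$. Moreover $\mathbf Y^\dagger\cong\mathbf Y$, because each $\Gamma_j$ is invariant under complex conjugation. So $\mathbf Y$ has a quotient with polynomial $mt$, and another with polynomial $mt^q$. Tensoring with $H^2(\dd^{n-q})$ changes neither polynomial, since each new variable acts injectively with the previous module as cokernel.

Finally, take $q(\nu)$ and $J_\nu$ as in Subsection \ref{S:ball}, and apply Step 1 with $q_j=\max(q(\nu),2)$ for $j\in J_\nu$. Condition (\ref{E:growth}) passes to subsequences, so Step 3 applies to each $J_\nu$. Group the indices $\nu$ by the value of $q(\nu)$. Use the quotient $\mathbf Y/\mathbf Z$ for the value $1$, and $\mathbf Z^\dagger$ for each other value. Composing with (\ref{E:onto}) gives the required surjection. $\quad\square$

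\section{Concluding remarks}

Theorems \ref{T:main} and \ref{T:hardy} describe two opposite behaviours in the scale $\HH_s(B_d)$. For $s=1$ the Betti numbers satisfy (\ref{E:morse}), while for $s>(d+1)/2$ they are unrestricted. We have not treated the range $1<s\le(d+1)/2$, where property (c) of Subsection \ref{S:ball} fails. The restrictions of these spaces to discs through the origin are still weighted Bergman spaces, so the method of Subsection \ref{S:poly} may be relevant there.

We also do not know whether $h_p(k,\dots,k)$ is eventually a quasi-polynomial when $d\ge3$. By (\ref{E:reduce}), this is a question about finitely generated modules over a power series ring.

\end{document}
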